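\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{notations}{Notations}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
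\newcommand{\gz}{\mathsf{g}_z}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On the signs of the third moments of Maass forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the third moments $\int u^3$ of the Hecke--Maass cusp forms $u$ of the modular group, normalized to have a positive first Fourier coefficient. We first express their spectral average through cubic exponential sums, and obtain an asymptotic formula with a power saving, which exhibits a bias towards positive values. We then deduce that each sign is taken by at least $T^{8/11-\eps}$ forms of spectral parameter between $T$ and $2T$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Statement of the result}

Let $\Gamma=\SL_2(\Z)$ and $d\mu=y^{-2}dx\,dy$. Let $(u_j)$ be an orthonormal basis of real Hecke--Maass cusp forms on $\Gamma\backslash\HH$, with Laplace eigenvalues $1/4+t_j^2$, $t_j>0$, and Hecke eigenvalues $\lambda_j(n)$. The subject of this paper is the third moment
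\begin{equation*}
M_j=\int_{\Gamma\backslash\HH}u_j(z)^3\,d\mu(z),
\end{equation*}
which measures the skewness of the value distribution of $u_j$. It vanishes if $u_j$ is odd. If $u_j$ is even, we fix its sign by requiring its first Fourier coefficient to be positive, and $M_j$ is then a well defined real number.

The random wave model (\cite{berry}, \cite{hej-rac}) predicts that $M_j$ tends to zero. This was proved by Watson \cite{watson}, whose triple product formula gives, for even forms,
\begin{equation}\label{intro:watson}
M_j^2\asymp\frac{L(\frac12,u_j\times u_j\times u_j)}{t_j^2\,L(1,\sym^2u_j)^3}
=\frac{L(\frac12,\sym^3u_j)\,L(\frac12,u_j)^2}{t_j^2\,L(1,\sym^2u_j)^3}.
\end{equation}
Huang \cite{huang} proved the decay of the third moment against a smooth test function, and Huang and Li \cite{hua-li} bounded the variance. Recently, Huang and S\"odergren \cite{hua-sod} showed that $M_j\ll t_j^{-1+\eps}$ for almost all $j$, which is the size predicted by the Lindel\"of hypothesis.

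All these results are upper bounds, and they are obtained through $L$-functions. The sign of $M_j$ is not visible in \eqref{intro:watson}, and we know of no result about it. We shall prove that it changes infinitely often, in the following quantitative form.

\begin{thm}\label{intro:thm:1}
Let $\eps>0$. For $T$ large enough,
\begin{align*}
&\sharp\{j\,:\,T\le t_j\le 2T,\ M_j>T^{-3/2-\eps}\}\gg_\eps T^{8/11-\eps},\\
&\sharp\{j\,:\,T\le t_j\le 2T,\ M_j<-T^{-3/2-\eps}\}\gg_\eps T^{8/11-\eps}.
\end{align*}
\end{thm}

In view of \eqref{intro:watson}, this has a consequence for central values.

\begin{cor}\label{intro:cor}
For $T$ large enough, there are $\gg_\eps T^{8/11-\eps}$ forms $u_j$ with $T\le t_j\le2T$ such that $L(\frac12,u_j)$ and $L(\frac12,\sym^3u_j)$ are both non-zero.
\end{cor}

For the symmetric cube alone, non-vanishing was obtained for infinitely many forms over $\Q(\sqrt{-3})$ by Hoffstein, Jung and Lee \cite{hjl}, and for $\gg T^{10/9-\eps}$ forms of $\SL_2(\Z)$ in \cite{hua-sod}. The latter result gives no control on the parity of these forms, nor on $L(\frac12,u_j)$.

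\subsection{Outline of the proof of Theorem \ref{intro:thm:1}}

Most of the paper is concerned with the average of the numbers $M_j$ themselves, rather than of their squares. If they behaved like independent symmetric random variables of size $1/t_j$, their sum over $T\le t_j\le 2T$ would be essentially bounded. It turns out to be much larger.

\begin{thm}\label{intro:thm:2}
Let $\cc$ be the multiplicative function on square-free integers defined by $\cc(2)=3/\sqrt2$ and by $\cc(p)=2/\sqrt p$ for odd primes $p$. For every square-free $\ell\ge1$ there is a constant $\cc'(\ell)$ such that, for every smooth function $g$ supported in $[1,2]$,
\begin{multline*}
\sum_jg\Big(\frac{t_j}{T}\Big)\lambda_j(\ell)\sqrt{L(1,\sym^2u_j)}\;M_j\\
=\sqrt{\frac{2}{3\pi}}\int_0^\infty g\Big(\frac tT\Big)\big(\cc(\ell)\log t+\cc'(\ell)\big)\frac{dt}{\sqrt t}
+O_{g,\ell,\eps}\big(T^{1/4+\eps}\big).
\end{multline*}
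\end{thm}

The case $\ell=1$ shows that Hecke--Maass forms are positively skewed on average, and provides the positive values in Theorem \ref{intro:thm:1}. The negative values come from $\ell=2$. If the weights $M_j$ were all non-negative, $\cc(2)=2.12\ldots$ would be a mean value of the eigenvalues $\lambda_j(2)$, and these are known to be smaller than $2.01$.

To prove Theorem \ref{intro:thm:2}, we use Shimizu's theta kernel \cite{shimizu}, whose cuspidal part is a weighted sum of the products $u_j(z_1)u_j(z_2)u_j(z_3)$. We choose a test function which selects the range $t_j\asymp T$, and integrate the kernel over the diagonal. After Poisson summation, this integral becomes a sum over moduli $c\ge0$ of exponential sums with the cubic phase $n_1n_2n_3/c$, weighted by oscillatory integrals.

The main point is that these integrals oscillate like $e(P(n_1,n_2,n_3)/c)$, where $P$ is a cubic form with \emph{rational} coefficients. Moreover, $n_1n_2n_3-P$ is again a product of three linear forms. A second Poisson summation is therefore possible. Its non-zero frequencies give Kloosterman sums, for which the Weil bound suffices. Its zero frequency gives one quarter of the leading term, and the other three quarters come from $c=0$.

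\begin{rem}
(1) The unfolding of a theta series into cubic exponential sums follows the pattern of the cubic lifting of Mao and Rallis \cite{mao-ral}, which was used by Mao \cite{mao} to average such sums over the modulus. The realization of the Weil representation in which the phase $n_1n_2n_3/c$ appears goes back to Kazhdan \cite{kazhdan}. For other uses of Shimizu's kernel in the study of moments of eigenfunctions, see \cite{watson} and \cite{kns}.

(2) The transfer of a polynomial phase from an oscillatory integral to an arithmetic sum is due to Conrey and Iwaniec \cite{con-iwa}. Its combination with a second Poisson summation is the main device of \cite{hua-sod}. The representation of the constant function as an incomplete Eisenstein series is also known; see for instance \cite{nelson}.

(3) We expect each sign to occur for half of the even forms. Our method does not give a positive proportion: the bias in Theorem \ref{intro:thm:2} is smaller, by a factor of about $\sqrt T$, than the expected sum of the $|M_j|$.
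\end{rem}

The paper is organized as follows. Section \ref{sec:cubic} relates the theta series to cubic exponential sums and estimates these sums. Section \ref{sec:spectrum} contains the choice of the test function and the spectral expansion. The oscillatory integrals are evaluated in Section \ref{sec:phase}. We prove Theorem \ref{intro:thm:2} in Section \ref{sec:asymp} and Theorem \ref{intro:thm:1} in Section \ref{sec:signs}.

\begin{notations}
We write $e(x)=e^{2\pi ix}$ and $\zeta^*(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. The Eisenstein series is $E(z,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(\Im\gamma z)^s$, and $E^*(z,s)=\zeta^*(2s)E(z,s)$. For a matrix $\gamma$, $\|\gamma\|^2$ is the sum of the squares of its entries. For $\bx\in\R^3$ we put $\one=(1,1,1)$ and
\begin{gather*}
N_1(\bx)=x_1+x_2+x_3,\qquad N_2(\bx)=x_1x_2+x_1x_3+x_2x_3,\\
N(\bx)=x_1x_2x_3,\qquad \iota\bx=\tfrac23N_1(\bx)\one-\bx .
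\end{gather*}
Thus $\iota$ is the rotation of angle $\pi$ about $\R\one$. The number $\eps>0$ is small, $A$ is a sufficiently large constant, and implied constants may depend on $g,\ell,\eps,A$. A quantity is negligible if it is $O(T^{-100})$.
\end{notations}

\section{Theta series and cubic exponential sums}\label{sec:cubic}

Let $F$ be a Schwartz function on $M_2(\R)$ which depends only on $\|\gamma\|$ and $|\det\gamma|$. For $z=x+iy$ let $\gz=y^{-1/2}\left(\begin{smallmatrix}y&x\\0&1\end{smallmatrix}\right)$. With $z'=x'+iy'$, we define
\begin{align*}
\Theta(z,z')&=y'\sum_{\gamma\in M_2(\Z)}F\big(\sqrt{y'}\,\gz^{-1}\gamma\gz\big)\,e(-x'\det\gamma),\\
\Theta_\ell(z)&=\frac1{\sqrt\ell}\sum_{ad=\ell}\ \sum_{b\bmod d}\Theta\Big(z,\frac{az+b}d\Big).
\end{align*}
For $\psi\in C_c^\infty(0,\infty)$, we shall compute in two ways the integral
\begin{equation*}
\cI=\int_0^\infty\int_0^1\Theta_\ell(z)\,\psi(y)\,\frac{dx\,dy}{y^2}.
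\end{equation*}
For $C\in\R$, $X\in\R^3$ and $(c,\bn)\in\Z\times\Z^3$, let
\begin{align*}
\Phi(C,X)&=\int_\R F\begin{pmatrix}-X_1&B\\C&X_2\end{pmatrix}e(BX_3)\,dB,\\
\omega(c,\bn)&=\sum_{\substack{ad=\ell\\a\mid(c,n_1,n_2)}}\frac1d\sum_{\substack{b\bmod d\\ n_3\equiv bc/a\ (d)}}e\Big(\frac{bn_1n_2}{a^2d}\Big).
\end{align*}
Both functions are even, $\Phi$ is a Schwartz function, and $\omega$ has period $\ell$ in each variable. If $\ell=1$, then $\omega=1$. Finally, for real $c>0$ and $\bx\in\R^3$, put
\begin{align*}
J_0(\bx)&=\int_0^\infty\psi(y)\,\Phi(0,\sqrt y\,\bx)\frac{dy}{\sqrt y},\\
J(c,\bx)&=\int_0^\infty\int_\R\psi(y)\,\Phi\big(cy^{3/2},\sqrt y(\bx+cu\one)\big)\,e\Big(\frac{N(\bx+cu\one)}c\Big)\frac{du\,dy}{\sqrt y}.
\end{align*}

\begin{prop}\label{cubic:prop}
We have $\cI=\cI_0+\cI_1$, where
\begin{align*}
\cI_0&=\sum_{N_2(\bn)=0}\omega(0,\bn)\,J_0\Big(\frac{\bn}{\sqrt\ell}\Big),\\
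\cI_1&=2\sum_{c\ge1}\ \sum_{\bn\in\Z^3/\Z c\one}\omega(c,\bn)\,e\Big(-\frac{N(\bn)}{\ell c}\Big)J\Big(\frac c{\sqrt\ell},\frac{\bn}{\sqrt\ell}\Big).
\end{align*}
\end{prop}

\begin{proof}
Take $z'=(az+b)/d$ and write $a\gamma=\left(\begin{smallmatrix}-n_1&am\\c&n_2\end{smallmatrix}\right)$. The argument of $F$ is then $\left(\begin{smallmatrix}-X_1&B\\C&X_2\end{smallmatrix}\right)$, with
\begin{equation*}
X_i=\sqrt{y/\ell}\,(n_i+cx),\qquad C=\frac{cy^{3/2}}{\sqrt\ell},\qquad B=\frac{am-(n_1+n_2)x-cx^2}{\sqrt{\ell y}},
\end{equation*}
and
\begin{equation*}
-x'\det\gamma=\frac{xn_1n_2}\ell+\frac{bn_1n_2}{a^2d}+\frac md\Big(cx+\frac{bc}a\Big).
\end{equation*}
We apply Poisson summation in $m$. If $k$ is the dual variable, we put $n_3=bc/a+dk$, and define $X_3$ by the same formula as $X_1$ and $X_2$. Taking $B$ as variable of integration gives
\begin{equation*}
\Theta_\ell(z)=y^{3/2}\sum_{c,\bn}\omega(c,\bn)\,\Phi(C,X)\,e\Big(\frac{xN_2(\bn)+cx^2N_1(\bn)+c^2x^3}\ell\Big).
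\end{equation*}
As $\ell$ is square-free,
\begin{equation}\label{cubic:omega0}
\omega(0,\bn)=\prod_{p\mid\ell}\big(1_{p\mid(n_1,n_2)}+1_{p\mid(n_1n_2,n_3)}\big).
\end{equation}
This vanishes unless $\ell\mid N_2(\bn)$, so the terms with $c=0$ contribute $\cI_0$.

The terms $(c,\bn)$ and $(-c,-\bn)$ are equal. For $c\ge1$, the argument of the exponential is $(N(\bn+cx\one)-N(\bn))/\ell c$. The integral over $x$ therefore unfolds to $\R$ and gives $\cI_1$, provided that $\omega(c,\bn)e(-N(\bn)/\ell c)$ is invariant under $\bn\mapsto\bn+c\one$. This invariance follows by replacing $b$ by $b+a$, since
\begin{multline*}
\frac{N(\bn+c\one)-N(\bn)}{\ell c}-\frac{(b+a)(n_1+c)(n_2+c)-bn_1n_2}{a^2d}\\
=\frac{n_3-bc/a}{d}\cdot\frac{n_1+n_2+c}{a}
\end{multline*}
is an integer.
\end{proof}

We shall see that the oscillation of $J$ replaces $N(\bn)$ by $N(\iota\bn)$. This leads us to the normalized cubic sums
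\begin{equation*}
S(\bk,c)=\frac1{q^3}\sum_{\bn\bmod q}\omega(c,\bn)\,e\Big(-\frac{N(\iota\bn)}{\ell c}+\frac{\bk\cdot\bn}q\Big),\qquad q=27\ell c,\quad\bk\in\Z^3.
\end{equation*}

\begin{lem}\label{cubic:lem}
(i) If $\bk\ne0$ and $N_1(\bk)=0$, then $S(\bk,c)\ll|\bk|^2c^{-3/2+\eps}$.

(ii) The series $Z(s)=\sum_{c\ge1}S(0,c)c^{-s}$ converges absolutely for $\Re s>0$. It continues meromorphically to $\Re s>-1$, with polynomial growth in vertical strips. Its only possible pole there is at $s=0$, and has order at most two.
\end{lem}

\begin{proof}
The vectors $\bmm=3\iota\bn$ form a sublattice of $\Z^3$ of index $27$, which contains $9\Z^3$. Put $\omega'(c,\bmm)=\omega(c,\bn)$ on this sublattice and $\omega'=0$ elsewhere. Then $\omega'$ has period $9\ell$ in each variable. If $N_1(\bk)=0$, then $\bk\cdot\bn=-\bk\cdot\bmm/3$. Hence $S(\bk,c)=0$ unless $\bk\in3\Z^3$, in which case
\begin{equation}\label{cubic:S}
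S(\bk,c)=\frac{27}{q^3}\sum_{\bmm\bmod q}\omega'(c,\bmm)\,e\Big(-\frac{m_1m_2m_3+\bk\cdot\bmm/3}q\Big).
\end{equation}

To prove (i), we expand $\omega'(c,\cdot)$ in additive characters modulo $9\ell$. This gives a bounded number of sums
\begin{equation*}
\sum_{\bmm\bmod q}e\Big(-\frac{m_1m_2m_3+\mathbf h\cdot\bmm}q\Big)
=q\sum_{d\mid(h_1,h_3,q)}d\;\mathrm{Kl}\Big(h_2,-\frac{h_1h_3}{d^2};\frac qd\Big),
\end{equation*}
with $\mathbf h\equiv\bk/3\pmod c$. Here $\mathrm{Kl}$ is the classical Kloosterman sum, and the identity is obtained by summing over $m_1$ and putting $d=(m_2,q)$. At least two coordinates of $\bk$ are non-zero. The left side being symmetric, we may assume that $k_1k_2\neq0$, so that $(h_i,q)\le27\ell|k_i|$ for $i=1,2$. Assertion (i) now follows from the Weil bound $\mathrm{Kl}(h,h';q)\ll(h,h',q)^{1/2}q^{1/2+\eps}$.

To prove (ii), write $c=c_1c_2$ with $c_1\mid(3\ell)^\infty$ and $(c_2,3\ell)=1$, and let $q_1=27\ell c_1$. Let $\mathfrak p(n)$ be the proportion of pairs $(m_2,m_3)$ modulo $n$ such that $n\mid m_2m_3$; thus $\mathfrak p(n)=n^{-2}\sum_{d\mid n}d\varphi(n/d)$. By the Chinese remainder theorem and the substitution $m_1\mapsto c_2m_1$, formula \eqref{cubic:S} becomes $S(0,c)=\mathfrak p(c_2)S_1(c_1,c_2)$, where
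\begin{equation*}
S_1(c_1,c_2)=\frac{27}{q_1^3}\sum_{\bmm\bmod q_1}\omega'\big(c_1c_2,(c_2m_1,m_2,m_3)\big)\,e\Big(-\frac{m_1m_2m_3}{q_1}\Big).
\end{equation*}
This depends on $c_2$ only modulo $9\ell$. The sum over $m_1$ vanishes unless $3c_1\mid m_2m_3$, whence $S_1(c_1,c_2)\ll c_1^{-1+\eps}$. Expanding in Dirichlet characters with respect to $c_2$, we get
\begin{equation*}
Z(s)=\sum_{\chi\bmod9\ell}Z_\chi(s)\frac{L(s+1,\chi)^2}{L(s+2,\chi)},
\end{equation*}
where each $Z_\chi$ is a Dirichlet series over $c_1\mid(3\ell)^\infty$, absolutely convergent for $\Re s>-1$. This proves (ii).
\end{proof}

\section{On the spectral expansion of the theta series}\label{sec:spectrum}

Our test functions are superpositions of complex Gaussians. For $\gamma=(\gamma_{ik})$ let
\begin{equation*}
\cQ_\phi(\gamma)=\cos\phi\,(\gamma_{11}^2+\gamma_{12}^2-\gamma_{21}^2-\gamma_{22}^2)+2\sin\phi\,(\gamma_{11}\gamma_{21}+\gamma_{12}\gamma_{22}).
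\end{equation*}
As a function of $\phi$, this is a sinusoid of amplitude $(\|\gamma\|^4-4(\det\gamma)^2)^{1/2}$. For $|\vartheta|\le1$ with $\Re\vartheta>0$, we define
\begin{equation*}
F_\vartheta(\gamma)=\frac1{2\pi}\int_0^{2\pi}\exp\big(-\pi\sin\vartheta\,\|\gamma\|^2-i\pi\cos\vartheta\,\cQ_\phi(\gamma)\big)\,d\phi .
\end{equation*}
The integrand is $\exp(-\pi\operatorname{tr}({}^t\gamma Y\gamma))$, where
\begin{equation*}
Y=\begin{pmatrix}p&p_1\\p_1&p_2\end{pmatrix}=\sin\vartheta\begin{pmatrix}1&0\\0&1\end{pmatrix}+i\cos\vartheta\begin{pmatrix}\cos\phi&\sin\phi\\ \sin\phi&-\cos\phi\end{pmatrix}.
\end{equation*}
The matrix $Y$ has determinant $1$, and its real part is positive definite. Thus $F_\vartheta$ is a Schwartz function which depends only on $\|\gamma\|$ and $|\det\gamma|$. By Laplace's integral for the Legendre function \cite[\S3.7]{htf},
\begin{equation*}
h_\vartheta(t):=\frac1{2\pi}\int_0^{2\pi}p^{-1/2-it}\,d\phi=P_{-1/2+it}(\sin\vartheta).
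\end{equation*}
This is an even entire function of $t$. Since $\Re p>0$, the product $h_\vartheta(t)e^{-\pi|t|/2}$ decays exponentially in horizontal strips.

A smooth function $w$ supported in $[1,2]$ can be written as $w(a)=\int_\R\hat w(\tau)e^{-(1+i\tau)a}d\tau$, with $\hat w$ a Schwartz function. We set
\begin{equation}\label{spectrum:F}
F=\int_{|\tau|\le T^{1/10}}\hat w(\tau)F_{(1+i\tau)/T}\,d\tau,\qquad
h=\int_{|\tau|\le T^{1/10}}\hat w(\tau)h_{(1+i\tau)/T}\,d\tau .
\end{equation}

\begin{lem}\label{spectrum:lem}
One can choose $w$, depending on $g$, $A$ and $T$, so that the following holds.

(i) We have $F(0)\ll T^{-A}$, and $h(t)\ll T^{-A}$ for complex $|t|\le1$. For real $t\ge1$,
\begin{equation*}
h(t)=\Big(\frac{\cosh\pi t}{\pi t}\Big)^{1/2}\Big(g\Big(\frac tT\Big)+O\big(T^{-A}e^{-t/2T}\big)\Big).
\end{equation*}

(ii) We have
\begin{equation*}
F(\gamma)=\frac1{2\pi}\int_0^{2\pi}W\Big(\frac\gamma{\sqrt T},\phi\Big)e\big(-\tfrac12\cQ_\phi(\gamma)\big)\,d\phi+O\big(T^{-A}e^{-\|\gamma\|^2/T}\big).
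\end{equation*}
Here $W$ is supported in $1\le\pi\|\gamma\|^2\le2$, each of its derivatives is bounded uniformly in $T$, and $W(\gamma,\phi)=g(\pi\|\gamma\|^2)+O(1/T)$.

(iii) The function $\Phi(C,X)$ is symmetric in $X_1,X_2,X_3$.
\end{lem}

\begin{proof}
We take $w=g+T^{-1}g_1+\dots+T^{-K}g_K$, with $K$ large in terms of $A$, where the $g_k$ are smooth, supported in $[1,2]$ and independent of $T$. We shall use repeatedly that
\begin{equation}\label{spectrum:moments}
\int_{|\tau|\le T^{1/10}}\hat w(\tau)(1+i\tau)^me^{-(1+i\tau)a}\,d\tau=(-1)^mw^{(m)}(a)+O(T^{-K}e^{-a}).
\end{equation}
The case $m=a=0$ gives the bound for $F(0)$.

With $\theta=\pi/2-\vartheta$, Mehler's formula \cite[\S3.7]{htf} reads
\begin{equation*}
h_\vartheta(t)=\frac{\sqrt2}\pi\int_0^1\frac{\theta\cosh(t\theta v)}{\sqrt{\cos\theta v-\cos\theta}}\,dv,
\end{equation*}
and the right side is holomorphic in $\vartheta$ near $0$. If $|t|\le T^{1/2}$, it is $O(e^{\pi|t|/2})$ on the disc $|\vartheta|\le T^{-1/2}$. We expand it in powers of $\vartheta$, noting that $|\vartheta|\le2T^{-9/10}$ in \eqref{spectrum:F}. Since all the derivatives of $w$ vanish at $0$, \eqref{spectrum:moments} gives (i) in this range.

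If $t\ge T^{1/2}$, Watson's lemma at $v=1$ gives
\begin{equation*}
h_\vartheta(t)=\frac{e^{(\pi/2-\vartheta)t}}{\sqrt{2\pi t}}\Big(\sum_{k<K}a_k(\vartheta)t^{-k}+O(t^{-K})\Big),
\end{equation*}
uniformly near $\vartheta=0$, with $a_k$ holomorphic and $a_0(0)=1$. We expand the $a_k$ in powers of $\vartheta$ and use \eqref{spectrum:moments} with $a=t/T$. This gives
\begin{equation*}
h(t)=\frac{e^{\pi t/2}}{\sqrt{2\pi t}}\Big(\sum_{k+m<K}a_{k,m}T^{-k-m}a^{-k}w^{(m)}(a)+O(T^{-K/2}e^{-a})\Big),
\end{equation*}
with constants $a_{k,m}$ and $a_{0,0}=1$. We choose $g_1,g_2,\dots$ successively so as to cancel the coefficients of $T^{-1},T^{-2},\dots$. This proves (i).

For (ii), put $a=\pi\|\gamma\|^2/T$ and $b=\pi\cQ_\phi(\gamma)/T$, so that $|b|\le a$. For $\vartheta=(1+i\tau)/T$, the integrand defining $F_\vartheta$ equals
\begin{equation*}
e\big(-\tfrac12\cQ_\phi(\gamma)\big)\,e^{-(1+i\tau)a}\exp\big(aT(\vartheta-\sin\vartheta)+ibT(1-\cos\vartheta)\big).
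\end{equation*}
The last factor is a power series in $1/T$ with constant term $1$, whose coefficients are polynomials in $a$, $b$ and $1+i\tau$. It is at most $e^{a/4}$ in modulus when $1/T$ lies in a disc of radius $\asymp(1+\tau^2)^{-1}$. The remainder after $K$ terms is therefore $O(T^{-K}(1+\tau^2)^Ke^{a/4})$, and (ii) follows from \eqref{spectrum:moments}.

The symmetry of $\Phi$ in $X_1,X_2$ is clear. The symmetry in $X_2,X_3$ follows from
\begin{equation*}
\int_\R e^{-\pi(pB^2+2p_1BX_2+p_2X_2^2)}e(BX_3)\,dB=p^{-1/2}e^{-\pi(X_2^2+X_3^2+2ip_1X_2X_3)/p}.\qedhere
\end{equation*}
\end{proof}

We keep this choice of $F$, and turn to the choice of $\psi$. Let $H(s)$ be one of the two polynomials $1$ and $(2s-1)^2$; we shall need both. Put
\begin{equation*}
\widetilde\Psi(s)=2(2s-1)H(s)\zeta^*(2s),\qquad\Psi(y)=\frac1{2\pi i}\int_{(2)}\widetilde\Psi(s)y^s\,ds.
\end{equation*}
The only pole of $\widetilde\Psi$ is at $s=0$, with residue $1$. Hence $\Psi$ decays rapidly at $0$, and $\Psi-1$ decays rapidly at infinity, together with their derivatives. The function $2(2s-1)H(s)E^*(z,s)$ is odd under $s\mapsto1-s$, and its poles are $0$ and $1$, both with residue $1$. A contour shift thus gives
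\begin{equation*}
\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\Psi(\Im\gamma z)=1.
\end{equation*}
Fix a smooth function $\chi$, equal to $1$ on $(0,1]$ and to $0$ on $[2,\infty)$, and let
\begin{equation*}
\psi(y)=\Psi(y)\,\chi(y/T^2)\,\big(1-\chi(T^\eps y)\big).
\end{equation*}
Then $\psi$ is supported in $[T^{-\eps},2T^2]$ and $y^k\psi^{(k)}(y)\ll_k1$. On the standard fundamental domain $\mathcal F$ we have
\begin{equation}\label{spectrum:unfold}
\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\psi(\Im\gamma z)=\chi(y/T^2)+O(T^{-A}y^{-2}).
\end{equation}

\begin{prop}\label{spectrum:prop}
For either choice of $H$,
\begin{equation*}
\cI=\sqrt{\frac8\pi}\sum_jg\Big(\frac{t_j}T\Big)\lambda_j(\ell)\sqrt{\frac{L(1,\sym^2u_j)}{t_j}}\;M_j+O(T^{-1/2+\eps}).
\end{equation*}
\end{prop}

\begin{proof}
For $m>0$, a Gaussian integration in $x$ gives
\begin{align*}
\int_\HH e^{-\pi m\operatorname{tr}({}^t\gz Y\gz)}y^{1/2+it}\,d\mu
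&=\frac1{\sqrt{mp}}\int_0^\infty e^{-\pi m(py+1/(py))}y^{it}\frac{dy}y\\
&=2m^{-1/2}p^{-1/2-it}K_{it}(2\pi m).
\end{align*}
The Selberg transform of the restriction of $F(\sqrt m\,\cdot)$ to $\SL_2(\R)$ is therefore $2m^{-1/2}h(t)K_{it}(2\pi m)$. Put $\lambda_j(-n)=\pm\lambda_j(n)$ according to the parity of $u_j$, and $\tau_t(n)=\sum_{ad=|n|}(a/d)^{it}$. We apply the $n$-th Hecke operator to the pre-trace formula \cite[Theorem 7.4]{iwa:book}, and take both $\gamma$ and $-\gamma$ into account. The matrices of determinant $n\ne0$ then contribute to $\Theta(z,z')$ the product of $4\sqrt{y'}e(-nx')$ and
\begin{multline*}
\sum_jh(t_j)\lambda_j(n)K_{it_j}(2\pi|n|y')u_j(z)^2+\frac3\pi h(\tfrac i2)\tau_{i/2}(n)K_{1/2}(2\pi|n|y')\\
+\frac1{4\pi}\int_\R h(t)\tau_t(n)K_{it}(2\pi|n|y')\,|E(z,\tfrac12+it)|^2\,dt .
\end{multline*}

On matrices of rank one, $F_\vartheta(\gamma)$ is the mean over $\phi$ of $e^{-\pi p\|\gamma\|^2}$. Hence the Mellin transform of $F$ with respect to $\|\gamma\|^2$ is $\pi^{-s}\Gamma(s)h(t)$, where $s=1/2+it$. An integral matrix of rank one is a positive integer times the product of a primitive column and a primitive row, which are unique up to a common sign. These matrices thus contribute
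\begin{equation*}
\frac1{\pi i}\int_{(2)}h(t)\,\zeta^*(2s)\,y'^{\,1-s}E(z,s)^2\,ds.
\end{equation*}
We move the contour to $\Re s=1/2$, crossing only the pole at $s=1$. On this line, $\zeta^*(2s)E(z,s)^2=\zeta^*(2-2s)|E(z,s)|^2$, so the integral supplies the constant term of $E^*(z',s)$.

Let $U_j(z)=2\sqrt y\sum_{n\ne0}\lambda_j(n)K_{it_j}(2\pi|n|y)e(-nx)$. Collecting terms, and applying the $\ell$-th Hecke operator in $z'$, we obtain
\begin{multline}\label{spectrum:expansion}
\Theta_\ell(z)=2\sum_jh(t_j)\lambda_j(\ell)u_j(z)^2U_j(z)\\
+\frac1{2\pi}\int_\R h(t)\tau_t(\ell)\frac{E^*(z,\frac12+it)^3}{|\zeta^*(1+2it)|^2}\,dt+R(z).
\end{multline}
Here $R$ comes from $\gamma=0$, from the constant eigenfunction and from the residue at $s=1$. It is a linear combination of $F(0)$, $h(i/2)$ and $h'(i/2)$, with coefficients of size $(y+1/y)^{O(1)}$. By Lemma \ref{spectrum:lem} (i), its contribution to $\cI$ is negligible, and we may replace $h(t)$ by $(\cosh(\pi t)/\pi|t|)^{1/2}g(|t|/T)$ in the other terms.

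In the first sum of \eqref{spectrum:expansion}, the odd forms disappear on integrating over $x$. For the even forms, the Rankin--Selberg formula and our choice of sign give
\begin{equation*}
U_j=\big(2L(1,\sym^2u_j)/\cosh\pi t_j\big)^{1/2}u_j .
\end{equation*}
For $t_j\le2T$, the form $u_j$ is exponentially small in $y\ge T^2$. The main term of the proposition therefore follows from \eqref{spectrum:unfold}.

Finally, let $T\le|t|\le2T$ and $V\ge T^2$. Zagier's formula for the renormalized integral of three Eisenstein series \cite{zagier} states that, up to an exponentially small error,
\begin{equation*}
\int_{\mathcal F\cap\{y\le V\}}E^*(z,\tfrac12+it)^3\,d\mu=\zeta^*(\tfrac12+3it)\zeta^*(\tfrac12+it)^3+\sum_{k=\pm1,\pm3}b_k\frac{V^{1/2+ikt}}{1/2+ikt}.
\end{equation*}
Here $\sum b_ky^{3/2+ikt}$ is the cube of the constant term, so that $b_k\ll|\zeta^*(1+2it)|^3$. We integrate against $-d\chi(V/T^2)$. The last sum then has a negligible effect, by repeated integration by parts in $V$. By \eqref{spectrum:unfold} and Stirling's formula, the continuous spectrum contributes
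\begin{equation*}
\ll T^{-3/2}\int_T^{2T}\frac{|\zeta(\frac12+3it)\zeta(\frac12+it)^3|}{|\zeta(1+2it)|^2}\,dt+T^{-100}\ll T^{-1/2+\eps},
\end{equation*}
where we used H\"older's inequality and the fourth moment of $\zeta$.
\end{proof}

\section{A stationary phase argument}\label{sec:phase}

In this section we evaluate $J$ and $J_0$. We write $\bx=(\xi+\alpha,\xi+\beta,\xi-\beta)$, and use three symmetric functions of $\bx$ which do not depend on $\xi$:
\begin{gather*}
r=\frac12\sum_{i<k}(x_i-x_k)^2=\alpha^2+3\beta^2,\qquad
\Delta=\prod_{i<k}|x_i-x_k|=2|\beta(\alpha^2-\beta^2)|,\\
N(\bx)-N(\iota\bx)=\tfrac4{27}\alpha(\alpha^2-9\beta^2).
\end{gather*}

\begin{prop}\label{phase:prop}
(i) Let $c\ge\ell^{-1/2}$. Put $t=4\pi\Delta/(3\sqrt3\,c)$ and
\begin{equation*}
\cA(c,\bx)=\frac2{3ct}\,g\Big(\frac tT\Big)\psi\Big(\frac{9t}{8\pi r}\Big),
\end{equation*}
with $\cA=0$ if $\Delta=0$. Then
\begin{equation*}
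J(c,\bx)=\cA(c,\bx)\,e\Big(\frac{N(\bx)-N(\iota\bx)}c\Big)+O\Big(\frac{r^{3/2}}{c^2T^3}\Big)+O\Big(\frac{T^{-100}}{(c+r)^{10}}\Big),
\end{equation*}
where the first error term is present only if
\begin{equation}\label{phase:range}
r\ll T^{1+\eps},\qquad\Delta\ll cT\ll r^{3/2}.
\end{equation}

(ii) Let $\bn\in\Z^3$ with $N_2(\bn)=0$. Then $J_0(\bn/\sqrt\ell)\ll T^{-100}(1+|\bn|)^{-10}$, unless $\bn$ is a permutation of $m(1,-2,-2)$ with $1\le|m|\le T$. In that case,
\begin{equation*}
J_0\Big(\frac\bn{\sqrt\ell}\Big)=\frac{\sqrt\ell}{\sqrt3\,\pi|m|}\int_0^\infty g\Big(\frac tT\Big)\psi\Big(\frac{\ell t}{8\pi m^2}\Big)\frac{dt}t+O\Big(\frac1{|m|T}\Big).
\end{equation*}
\end{prop}

We call $\bx$ \emph{reduced} if $|x_2-x_3|$ is the smallest of the three differences, that is, if $3|\beta|\le|\alpha|$. By Lemma \ref{spectrum:lem} (iii), it suffices to consider reduced vectors. If $X$ is reduced, then $|X|^2\ll X_1^2+X_2^2$. The error term in Lemma \ref{spectrum:lem} (ii) can therefore be estimated trivially, and is absorbed by the terms involving $T^{-100}$.

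We write $\kappa=\cos\phi$, $\sigma=\sin\phi$, $C=cy^{3/2}$ and $X=\sqrt y(\bx+cu\one)$. What remains of $J$ is an integral over $(u,y,B,\phi)$, with phase
\begin{equation*}
\cP=\frac{N(X)}C+BX_3-\frac\kappa2(X_1^2+B^2-C^2-X_2^2)+\sigma(X_1C-BX_2).
\end{equation*}
The derivatives of $\cP$ along the vector fields
\begin{equation}\label{phase:fields}
y\partial_u,\qquad2y\partial_y+B\partial_B,\qquad\partial_B,\qquad\partial_\phi
\end{equation}
are respectively
\begin{align*}
\cP_1&=N_2(X)+C\big(B-\kappa(X_1-X_2)+\sigma(C-B)\big),\\
\cP_2&=2BX_3-\kappa(X_1^2+B^2-3C^2-X_2^2)+\sigma(4X_1C-2BX_2),\\
\cP_3&=X_3-\kappa B-\sigma X_2,\\
\cP_4&=\tfrac\sigma2(X_1^2+B^2-C^2-X_2^2)+\kappa(X_1C-BX_2).
\end{align*}
These functions remain smooth at $C=0$. We first determine their common zeros.

\begin{lem}\label{phase:lem:1}
Let $(C,X,B)\ne0$, with $X$ reduced. Assume that all the $\cP_i$ vanish and that $C\kappa=0$. Then $C=0$, $\phi=\pi/2$, $X=X_1(1,-2,-2)$ and $B=\pm\sqrt3X_1$.
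\end{lem}

\begin{proof}
Suppose that $\kappa\neq0$, so that $C=0$. From $\cP_2=\cP_3=0$ we get $X_1^2=B^2+X_2^2$, and then $\cP_4=B(\sigma B-\kappa X_2)$. Hence $X_1^2=X_i^2$ for $i=2$ or $i=3$. If $X_1=-X_i$, then $\cP_1=-X_1^2=0$; so $X_1=X_i$ in all cases. As $X$ is reduced, its three coordinates are equal. Then $\cP_1=0$ forces $X=0$ and $B=0$, which is excluded.

Thus $\kappa=0$. The last three equations become $X_1C=0$, $X_3=\sigma X_2$ and $X_1^2+B^2=C^2+X_2^2$. Suppose that $\sigma=-1$, so that $\cP_1=2BC-C^2-X_2^2$. If $C=0$, all the variables vanish. If $C\ne0$, the reduced vector $(0,X_2,-X_2)$ must be zero, and $B^2=C^2=2BC$ is impossible. Hence $\sigma=1$ and $\cP_1=2X_1X_2+X_2^2+C^2$. This forces $C=0$. Since $X_2=0$ would make all the variables vanish, we get $X_2=-2X_1$, and the lemma follows.
\end{proof}

For $c>0$, we rename $\bx+cu\one$ as $\bx$, so that $\xi$ replaces $u$ as variable of integration. We also put $\rho=cy$ and $b=B/\sqrt y$. The integral to be studied becomes
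\begin{equation}\label{phase:integral}
\frac1{2\pi c^2}\int\psi(\rho/c)\,W\,e(f/c)\,d\xi\,d\rho\,db\,d\phi,
\end{equation}
where
\begin{equation*}
f=x_1x_2x_3+\rho f_0,\qquad f_0=bx_3-\frac\kappa2(x_1^2+b^2-\rho^2-x_2^2)+\sigma(\rho x_1-bx_2).
\end{equation*}

\begin{lem}\label{phase:lem:2}
Let $3|\beta|\le|\alpha|$. In the domain $\rho>0$, the function $f$ of $(\xi,\rho,b,\phi)$ has no critical point if $\beta=0$, and exactly one if $\beta\ne0$. At this point,
\begin{equation*}
f=N(\bx)-N(\iota\bx),\qquad\rho=\frac{\sqrt3\,\Delta}{2r},\qquad x_1^2+x_2^2+b^2+\rho^2=\frac{8r}9,
\end{equation*}
and the Hessian has determinant $\Delta^2/3$ and signature zero.
\end{lem}

\begin{proof}
By Lemma \ref{phase:lem:1} we may assume that $\kappa\neq0$. Then $f$ is quadratic in $b$, with $\partial_b^2f=-\rho\kappa$, and is stationary at $b=(x_3-\sigma x_2)/\kappa$. We substitute this value, and replace $(\rho,\phi)$ by
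\begin{equation*}
P=x_1+\rho\,\frac{1-\sigma}\kappa,\qquad Q=-x_1+\rho\,\frac{1+\sigma}\kappa .
\end{equation*}
We have $\rho^2=(P-x_1)(Q+x_1)$ and $P+Q=2\rho/\kappa$. This change of variables is a diffeomorphism onto the set $(P-x_1)(Q+x_1)>0$, and its Jacobian has absolute value $|P+Q|$. It gives
\begin{align*}
f&=P\xi^2+Q\beta^2+\frac{PQ}{P+Q}(P-x_1)(Q+x_1)\\
&=\frac{\Omega^2}{P+Q}+PQ\Big(\alpha+\frac{3Q}4\Big)+Q\Big(\beta^2-\Big(\alpha+\frac Q2\Big)^2\Big),
\end{align*}
where $\Omega=P\xi-Q\alpha+Q(P-Q)/2$.

The first expression shows that $\partial_Pf=\xi^2+\rho^2$ when $P=0$, and that $\partial_Qf=\beta^2+\rho^2$ when $Q=0$. Hence $PQ\ne0$ at a critical point. Differentiating the second expression in $\xi$, $P$ and $Q$, we find successively
\begin{equation*}
\Omega=0,\qquad Q=-\frac{4\alpha}3,\qquad P=\frac r{3\alpha}.
\end{equation*}
It follows that $\xi=-2\alpha(\alpha^2-3\beta^2)/3r$ and
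\begin{equation*}
P-x_1=\frac{3\beta^2(\beta^2-\alpha^2)}{\alpha r},\qquad Q+x_1=\frac{\alpha(\beta^2-\alpha^2)}r.
\end{equation*}
This point lies in the domain exactly when $\beta\ne0$, and gives the stated values of $f$ and $\rho$. It also gives $\sigma=(\alpha^2-3\beta^2)/r$, whence
\begin{equation*}
x_1^2+\rho^2=\frac r9(5-4\sigma^2),\qquad x_2^2+b^2=\frac{2\xi^2}{1+\sigma}+\frac{2\beta^2}{1-\sigma}=\frac r9(3+4\sigma^2).
\end{equation*}
Finally, the function $f-\Omega^2/(P+Q)$ is linear in $P$, and its mixed derivative at the critical point is $-\alpha$. The Hessian in $(\xi,P,Q)$ therefore has determinant $-2P^2\alpha^2/(P+Q)$ and signature $\operatorname{sgn}\kappa$. The full Hessian has signature zero and determinant $2\rho\kappa P^2\alpha^2(P+Q)=4\rho^2P^2\alpha^2=\Delta^2/3$.
\end{proof}

We use the method of stationary phase in the following form (see \cite[Theorems 7.7.1 and 7.7.6]{hormander}). Let $\mathsf f$ be a smooth real function of $\mathbf u\in\R^d$ and of some parameters. Assume that, in a given compact set, all its critical points with respect to $\mathbf u$ are non-degenerate. If $\mathsf a$ is supported in this set and has bounded derivatives, then, uniformly in the parameters,
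\begin{equation}\label{phase:sp}
\int\mathsf a\,e(\lambda\mathsf f)\,d\mathbf u=\lambda^{-d/2}\Big(\sum_{\nabla\mathsf f=0}\frac{\mathsf a\,e(\lambda\mathsf f+\frac18\operatorname{sgn}\mathsf f'')}{|\det\mathsf f''|^{1/2}}+O(\lambda^{-1})\Big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{phase:prop}]
At the critical point of Lemma \ref{phase:lem:2}, we have $\pi\|\gamma\|^2=8\pi yr/9=t$ and $\sqrt3/(2\pi\Delta)=2/(3ct)$. The main term in (i) is thus the leading term of \eqref{phase:sp} for the integral \eqref{phase:integral}, with $W$ replaced by $g$. This leading term is unaffected by changes of variables. It remains to justify the use of \eqref{phase:sp} uniformly in $c$ and $\bx$.

\emph{First localization.} The point $\big((C,X,B)/\sqrt T,\phi\big)$ lies in the fixed compact set defined by $C\ge0$, $X$ reduced and $1\le\pi\|\gamma\|^2\le2$. Let $\mathcal Z$ be the set of common zeros of the $\cP_i$ in this set. The vector fields \eqref{phase:fields}, with $\partial_B$ multiplied by $\sqrt T$, act on the scaled variables as fixed smooth vector fields. They have constant divergence, and their iterates applied to $\psi$ are bounded. Away from $\mathcal Z$, one of them has a derivative of size $\gg T$ on $\cP$. By a partition of unity and repeated integration by parts, we may thus insert a smooth cutoff, equal to $1$ near $\mathcal Z$ and supported in an arbitrarily small fixed neighbourhood of $\mathcal Z$.

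By Lemmas \ref{phase:lem:1} and \ref{phase:lem:2}, the coordinate $\alpha$ of $X$ does not vanish on $\mathcal Z$. Hence we now have $y\alpha^2\asymp T$. In particular,
\begin{equation}\label{phase:eta}
r\ll T^{1+\eps},\qquad\eta:=\frac{cT}{|\alpha|^3}\asymp\frac C{\sqrt T}\ll1,\qquad T\eta\gg T^{1/2-2\eps}.
\end{equation}
The substitution $(\bx,\phi)\mapsto(-\bx,\pi-\phi)$ changes $f$ into $-f$, so we may assume that $\alpha>0$. We replace $(\xi,\beta,b,\rho)$ by $\alpha\cdot(\xi,\beta,b,\eta v)$. By homogeneity, \eqref{phase:integral} becomes
\begin{equation}\label{phase:scaled}
\frac T{2\pi c}\int\mathsf a\;e\Big(\frac T\eta f\Big)\,d\xi\,dv\,db\,d\phi,\qquad f=(\xi+1)(\xi^2-\beta^2)+\eta vf_0,
\end{equation}
where $f_0$ is now taken at $\alpha=1$, $\rho=\eta v$. The amplitude $\mathsf a$ has bounded derivatives, and on its support $v\asymp1$ and $\xi,b\ll1$.

Let $\eta_0>0$ be a small constant. If $\eta\ge\eta_0$, we apply \eqref{phase:sp} directly, and obtain (i) with an error $O(1/cT^2)$.

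\emph{Second localization.} Assume that $\eta<\eta_0$. If $\eta_0$ and the neighbourhood of $\mathcal Z$ are small enough, Lemma \ref{phase:lem:1} shows that $(\xi,\beta,\phi,b^2)$ is as close as we wish to $(-2/3,0,\pi/2,1/3)$. Put $\theta=\phi-\pi/2$ and $\delta=|\beta|+|\theta|+\eta$. Then
\begin{equation}\label{phase:taylor}
f_0=-2b\beta+\frac\theta2(b^2+2\xi+1)+\eta v(\xi+1)+O(\delta^2),
\end{equation}
and the same error bound holds after differentiation in $\xi$, $b$ and $v$. Hence
\begin{align*}
\partial_b(vf_0)&=v(b\theta-2\beta)+O(\delta^2),\\
\partial_v(vf_0)&=-2b\beta+\frac\theta2(b^2+2\xi+1)+O(\eta+\delta^2).
\end{align*}
Since $b^2+2\xi+1$ is small, this gradient is $\gg\delta$ as soon as $|\beta|+|\theta|\ge K_0\eta$, for a suitable constant $K_0$. All the derivatives of $vf_0$ in $(b,v)$ are $O(\delta)$. In this region, the integral over $(b,v)$ is therefore smaller than any power of $1/T\delta$, and can be discarded by \eqref{phase:eta}. So we may assume that $|\beta|\le K_0\eta$, which is the condition $\Delta\ll cT$, and insert the cutoff $\chi(|\theta|/K_0\eta)$.

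We then have $\partial_\xi f=\xi(3\xi+2)+O(\eta^2)$. On a dyadic range $|\xi+2/3|\asymp\nu$ with $\nu\ge K_0\eta$, each integration by parts in $\xi$ gains a factor $\eta/T\nu^2\ll1/T\eta$. We may thus also insert the cutoff $\chi(|\xi+2/3|/K_0\eta)$. None of the discarded regions contains a critical point.

\emph{Rescaling.} Write $(\xi+2/3,\theta,\beta)=\eta(\xi',\theta',\beta')$. The new variables are bounded, and the amplitude has bounded derivatives with respect to them. By \eqref{phase:taylor}, we have $f=4/27+\eta^2f^*$, where $f^*$ is smooth in all the variables and parameters, including at $\eta=0$. For $\eta=0$,
\begin{equation*}
f^*=-\xi'^2-\frac{\beta'^2}3+v\Big(-2b\beta'+\frac{\theta'}2\Big(b^2-\frac13\Big)+\frac v3\Big).
\end{equation*}
At a critical point of this function of $(\xi',\theta',b,v)$, we have $b^2=1/3$, and the Hessian has determinant $4v^2/9\neq0$. For $\eta>0$, the critical points are non-degenerate by Lemma \ref{phase:lem:2}. So \eqref{phase:sp} applies with $\lambda=T\eta$, uniformly in $\beta'$ and $\eta$. The resulting error in \eqref{phase:scaled} is
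\begin{equation*}
\ll\frac Tc\,\eta^2\,(T\eta)^{-3}=\frac1{cT^2\eta}\asymp\frac{r^{3/2}}{c^2T^3}.
\end{equation*}
This also covers the replacement of $W$ by $g$, and (i) is proved.

For (ii), we have $C=0$ and there is no integral over $u$, but $\cP_1=N_2(X)$ vanishes by assumption. The first localization therefore applies, using the last three vector fields. It disposes of $\bn=0$, and leaves only $|\bn|\ll T^{1/2+\eps}$. After the same normalization, the phase is $Tvf_0$, with $\eta=0$ and with $\xi$ fixed and close to $-2/3$.

If $n_2\neq n_3$, the normalized $\beta$ is $\gg1/|\bn|\gg T^{-1/2-\eps}$ in absolute value, and the integral over $(b,v)$ is discarded as above. If $n_2=n_3$, the equation $N_2(\bn)=0$ gives $\xi=-2/3$, that is, $\bn=m(1,-2,-2)$. We then fix $y$ and apply \eqref{phase:sp} in $(B/\sqrt T,\phi)$. The critical points are $B=\pm\sqrt3X_1$, $\phi=\pi/2$. At each of them the phase vanishes, $\|\gamma\|^2=8X_1^2$, and the Hessian in $(B,\phi)$ has determinant $-3X_1^2$. Together they contribute
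\begin{equation*}
\frac{g(8\pi X_1^2/T)+O(1/T)}{\sqrt3\,\pi|X_1|},\qquad X_1=m\sqrt{y/\ell},
\end{equation*}
to $\Phi(0,X)$. Integration over $y\asymp T/m^2$ gives (ii).
\end{proof}

\section{Asymptotic behavior of the third moments}\label{sec:asymp}

We now prove Theorem \ref{intro:thm:2}, by evaluating the two terms of Proposition \ref{cubic:prop}. The constants $\mathfrak a,\mathfrak b,\mathfrak b'$ below depend only on $\ell$; in particular they do not depend on $H$.

We begin with $\cI_0$. Let $\bn$ be one of the six permutations of $\pm m(1,-2,-2)$, with $m\ge1$. In \eqref{cubic:omega0}, the factor at an odd prime $p$ is then $2\cdot1_{p\mid m}$, and the factor at $2$ is $1+1_{2\mid m}$. Thus $\omega(0,\bn)=\omega_0(m)$, where $\omega_0$ has period $\ell$ and mean value $\cc(\ell)/\sqrt\ell$. We apply Proposition \ref{phase:prop} (ii), and replace $\psi$ by $\Psi$ with a negligible error:
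\begin{equation*}
\cI_0=\frac{2\sqrt{3\ell}}\pi\int_0^\infty g\Big(\frac tT\Big)\sum_{m\ge1}\frac{\omega_0(m)}m\Psi\Big(\frac{\ell t}{8\pi m^2}\Big)\frac{dt}t+O(T^{-1+\eps}).
\end{equation*}
The inner sum equals
\begin{equation*}
\frac1{2\pi i}\int_{(2)}\widetilde\Psi(s)\Big(\frac{\ell t}{8\pi}\Big)^s\sum_{m\ge1}\frac{\omega_0(m)}{m^{1+2s}}\,ds.
\end{equation*}
Moving the contour to $\Re s=-1/2$, past the double pole at $s=0$, we obtain
\begin{equation}\label{asymp:I0}
\cI_0=\int_0^\infty g\Big(\frac tT\Big)\Big(\frac{\sqrt3}\pi\cc(\ell)\big(\log t+H'(0)\big)+\mathfrak a\Big)\frac{dt}t+O(T^{-1/2}).
\end{equation}

We turn to $\cI_1$, and insert Proposition \ref{phase:prop} (i). The conditions \eqref{phase:range} imply that $c\ll T^{1/2+2\eps}$. For given $c$, and $r$ in a dyadic range, they are satisfied by
\begin{equation*}
\ll c\sqrt r\,(1+cT/r)\ll c^2T^{1+\eps}r^{-1/2}
\end{equation*}
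classes $\bn\in\Z^3/\Z c\one$. The error terms therefore contribute $O(T^{-1/2+5\eps})$ in total.

In the main term, put $\cA_c(\bx)=\cA(c/\sqrt\ell,\bx/\sqrt\ell)$. This is a smooth, compactly supported function of $(\alpha,\beta)$. It is multiplied by $\omega(c,\bn)e(-N(\iota\bn)/\ell c)$, which has period $q=27\ell c$ in $\bn$. We apply Poisson summation on $\R^3/\Z q\one$. Since $d\bx=2\,d\xi\,d\alpha\,d\beta$, and since the integral over $\xi$ vanishes unless $N_1(\bk)=0$, we get
\begin{equation}\label{asymp:poisson}
\cI_1=4\sum_{c\ge1}c\sum_{\substack{\bk\in\Z^3\\N_1(\bk)=0}}S(\bk,c)\,\widehat\cA_c(\bk)+O(T^{-1/2+5\eps}),
\end{equation}
where $\widehat\cA_c(\bk)=\iint\cA_c(\bx)e(-\bk\cdot\bx/q)\,d\alpha\,d\beta$.

In the polar coordinates $\alpha+i\sqrt3\beta=\sqrt r\,e^{i\theta}$, we have
\begin{equation}\label{asymp:polar}
\Delta=\frac2{3\sqrt3}\,r^{3/2}|\sin3\theta|,\qquad d\alpha\,d\beta=\frac{dr\,d\theta}{2\sqrt3}.
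\end{equation}
On the support of $\cA_c$ we have $\Delta\asymp cT$ and $(cT)^{2/3}\ll r\ll T^{1+\eps}$. As $|\sin3\theta|^{-2/3}$ is integrable, this support has area $O((cT)^{2/3})$. The derivatives of order $k\ge1$ of $\log\Delta$ and $\log r$ are $O((r/cT)^k)$ there. Hence those of $\cA_c$ are $O((cT)^{-1}(T^\eps/c)^k)$, and
\begin{equation*}
\widehat\cA_c(\bk)\ll(cT)^{-1/3}(T^\eps/|\bk|)^5\qquad(\bk\ne0).
\end{equation*}
By Lemma \ref{cubic:lem} (i), the non-zero frequencies contribute to \eqref{asymp:poisson}
\begin{equation}\label{asymp:nonzero}
\ll T^{-1/3+5\eps}\sum_{c\ll T^{1/2+2\eps}}c^{-5/6+\eps}\ll T^{-1/4+7\eps}.
\end{equation}

It remains to treat $\bk=0$. For $c\ge1$, the argument of $\psi$ in $\cA_c$ is $O(T^{1/3})$, so we may again replace $\psi$ by $\Psi$. After this, let $G(c)=4c\widehat\cA_c(0)$, for real $c>0$. To compute the Mellin transform of $G$, we use \eqref{asymp:polar} and take as new variables $t$, $\theta$ and the argument $y$ of $\Psi$. Then $r$ is a constant multiple of $t/y$, and $c$ is a constant multiple of $t^{1/2}y^{-3/2}|\sin3\theta|$. Hence, for $\Re s>-2/3$,
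\begin{equation*}
\int_0^\infty G(c)c^s\frac{dc}c=k_0k_1^s\,\widetilde\Psi\Big(1+\frac{3s}2\Big)\int_0^{2\pi}|\sin3\theta|^s\,d\theta\int_0^\infty g\Big(\frac tT\Big)t^{s/2}\frac{dt}t,
\end{equation*}
with $k_0,k_1>0$ depending only on $\ell$. The zero frequency is therefore
\begin{equation*}
\sum_{c\ge1}S(0,c)G(c)=\int_0^\infty g\Big(\frac tT\Big)\frac1{2\pi i}\int_{(1)}Z_1(s)\,H\Big(1+\frac{3s}2\Big)t^{s/2}\,ds\,\frac{dt}t,
\end{equation*}
where $Z_1(s)$ is the product of $Z(s)$ and a function depending only on $\ell$, which is holomorphic for $\Re s>-2/3$ and decays rapidly in vertical strips. By Lemma \ref{cubic:lem} (ii), we can write $Z_1(s)=2\mathfrak bs^{-2}+\mathfrak b's^{-1}+\cdots$ near $s=0$, and move the contour to $\Re s=-1/2$. Together with \eqref{asymp:nonzero}, this gives
\begin{equation}\label{asymp:I1}
\cI_1=\int_0^\infty g\Big(\frac tT\Big)\Big(\mathfrak b\big(\log t+3H'(1)\big)+\mathfrak b'\Big)\frac{dt}t+O(T^{-1/4+7\eps}).
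\end{equation}

The constant $\mathfrak b$ is determined by comparing the two choices of $H$. We have $H'(1)=-H'(0)$, and this number is $0$ for $H=1$ and $4$ for $H=(2s-1)^2$. By Proposition \ref{spectrum:prop}, the two corresponding values of $\cI_0+\cI_1$ differ by $o(1)$ as $T\to\infty$. Taking $g$ with $\int g(t)\,dt/t\ne0$, we deduce from \eqref{asymp:I0} and \eqref{asymp:I1} that $3\mathfrak b=\sqrt3\,\cc(\ell)/\pi$. Consequently,
\begin{equation*}
\cI=\int_0^\infty g\Big(\frac tT\Big)\Big(\frac{4\,\cc(\ell)}{\sqrt3\,\pi}\log t+\mathfrak a+\mathfrak b'\Big)\frac{dt}t+O(T^{-1/4+7\eps}).
\end{equation*}
We compare this with Proposition \ref{spectrum:prop}, replace $g(x)$ by $\sqrt x\,g(x)$, and multiply by $\sqrt{\pi T/8}$. This proves Theorem \ref{intro:thm:2}.

\section{Changes of sign}\label{sec:signs}

We deduce Theorem \ref{intro:thm:1} from Theorem \ref{intro:thm:2} and from the following known estimates:
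\begin{gather}
|\lambda_j(2)|\le2^{7/64}+2^{-7/64}<2.01,\label{signs:ks}\\
t_j^{-\eps}\ll L(1,\sym^2u_j)\ll t_j^\eps,\label{signs:sym2}\\
L(\tfrac12,\sym^3u_j)\ll t_j^{1+\eps},\label{signs:sym3}\\
\sum_{t_j\le2T}|L(\tfrac12,u_j)|^{12}\ll T^{4+\eps}.\label{signs:twelfth}
\end{gather}
The first is due to Kim and Sarnak \cite[Appendix 2]{kim}, and the second to Hoffstein and Lockhart \cite{hof-loc} and Iwaniec \cite{iwa:small}. The third is the convexity bound for the lift of Kim and Shahidi \cite{kim-sha}; see \cite[\S2.3]{hua-sod}. The last is Jutila's twelfth moment bound \cite{jutila}, with the harmonic weights removed by \eqref{signs:sym2}.

Fix a smooth function $g\ge0$, supported in $[1,2]$ and not identically zero. Define
\begin{equation*}
w_j^+=g(t_j/T),\qquad w_j^-=g(t_j/T)\big(2.1-\lambda_j(2)\big).
\end{equation*}
By \eqref{signs:ks}, both weights are non-negative and bounded. We have $\cc(1)=1>0$, whereas $2.1\,\cc(1)-\cc(2)=2.1-3/\sqrt2<0$. Theorem \ref{intro:thm:2} therefore gives, for either sign and for large $T$,
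\begin{equation}\label{signs:lower}
\pm\sum_jw_j^\pm\sqrt{L(1,\sym^2u_j)}\;M_j\gg\sqrt T\log T.
\end{equation}

Let $\mathcal S^\pm$ be the set of $j$ such that $T\le t_j\le2T$ and $\pm M_j>T^{-3/2-\eps}$. By Weyl's law and \eqref{signs:sym2}, the indices outside $\mathcal S^\pm$ contribute at most $O(T^{1/2})$ to the left side of \eqref{signs:lower}. Now let $\eps'>0$. The forms in $\mathcal S^\pm$ are even, so \eqref{intro:watson}, \eqref{signs:sym2} and \eqref{signs:sym3} give
\begin{equation*}
\sqrt{L(1,\sym^2u_j)}\;|M_j|\ll T^{-1/2+\eps'}|L(\tfrac12,u_j)|\qquad(j\in\mathcal S^\pm).
\end{equation*}
From \eqref{signs:lower}, H\"older's inequality and \eqref{signs:twelfth}, we conclude that
\begin{equation*}
T^{1-\eps'}\ll\sum_{j\in\mathcal S^\pm}|L(\tfrac12,u_j)|\ll(\sharp\mathcal S^\pm)^{11/12}\,T^{1/3+\eps'}.
\end{equation*}
Taking $\eps'=\eps/3$ yields $\sharp\mathcal S^\pm\gg T^{8/11-\eps}$. This proves Theorem \ref{intro:thm:1}, and Corollary \ref{intro:cor} follows from \eqref{intro:watson}.

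\end{document}
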